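\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bbZ{{\mathbb Z}}
\def\bbE{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cX{{\mathcal X}}
\def\var{{\rm Var}}
\def\op{\text{ open}}
\def\cl{\text{ closed}}

\title{A Short Proof of the Tight Mixing Bounds for the
Swendsen-Wang Algorithm at the Potts Transition Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes and Tetali proved that, for the Potts model with many colors on
the $d$-dimensional torus of side $L$, the mixing time is exponential in
$L^{d-1}$ for the Swendsen-Wang algorithm at the transition point, and for heat
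bath dynamics at and below the transition temperature. We give a short proof of
their bounds. The main step is a Peierls estimate, valid at every temperature,
which follows from the FKG inequality and the edge-transitivity of the torus.
We use no Pirogov-Sinai theory, cluster expansion, reflection positivity or
duality, and we do not assume that the transition is of first order.
\end{abstract}

\section{Introduction}

When two phases coexist, a Markov chain which passes from one to the other is
expected to build an interface on the way, and hence to be slow. For the
Swendsen-Wang (SW) algorithm, which can recolor the whole system in one step,
slow mixing was first shown on the complete graph by Gore and Jerrum \cite{GJ}.
On the torus of side $L$, and for a large number $q$ of colors, Borgs et al.\
\cite{BCF} obtained a lower bound exponential in $L/(\log L)^2$. Borgs, Chayes
and Tetali \cite{BCT} then found the correct order, $L^{d-1}$, of the exponent.

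The lower bound of \cite{BCT} rests on a version of Pirogov-Sinai theory
developed for the torus. It involves contours and interfaces classified by
winding number, a partial order on contours, truncated activities, cluster
expansions, and an induction on nested contours. Later work in general dimension
\cite{BCHPT,GS} builds on the same analysis. In the plane, Gheissari and
Lubetzky \cite{GL} proved an exponential bound for every $q>4$, taking as input
the discontinuity of the transition \cite{DGHMT}.

In this paper we replace the contour analysis by two elementary observations.
The first is that, for the random cluster model on the torus, the FKG inequality
alone implies an estimate of chessboard type. This gives the Peierls bound in a
few lines. The second is an exact identity between a torus and its finite
covers, which shows that neither phase is too unlikely at the transition point.

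We now fix notation and state the results. Let $T_{L,d}=(V,E)$ be the
nearest-neighbor graph on $(\bbZ/L\bbZ)^d$, and set $n=|V|$ and $m=|E|$. For
$\sigma\in[q]^V=\{1,\dots,q\}^V$, let $E(\sigma)$ be the set of edges whose
endpoints have equal colors. The Potts measure at inverse temperature $\beta>0$ is
\[
\mu(\sigma)\propto e^{-\beta|E\setminus E(\sigma)|}.
\]
Let $\mu_{L,1}$ be the corresponding measure on the box
$\Lambda_L=\{1,\dots,L\}^d\subset\bbZ^d$, with all spins outside the box equal
to $1$. The magnetization and the transition point are
\[
M(\beta)=\lim_{L\to\infty}\frac1{L^d}\sum_{x\in\Lambda_L}
\Bigl(\mu_{L,1}(\sigma_x=1)-\frac1q\Bigr),
\qquad
\beta_0=\inf\{\beta: M(\beta)>0\}.
\]
The mixing time of a chain is the first time at which, from every initial state,
its law is within total variation distance $1/(2e)$ of equilibrium. We write
$\tau^{\rm HB}$ and $\tau^{\rm SW}$ for the mixing times of the heat bath (HB)
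and SW chains on $T_{L,d}$. The following are Theorems 1.1 and 1.2 of
\cite{BCT}, the second with an explicit constant.

\begin{theorem}\label{thm:upper}
There are absolute constants $k_1,k_2<\infty$ such that, for all $d\ge2$,
$q\ge2$, $L\ge1$ and $\beta>0$,
\[
\max\{\tau^{\rm HB},\tau^{\rm SW}\}\le e^{(k_1+k_2\beta)L^{d-1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $k_3=1/(256d^2)$. There are $q_0$ and $L_0$, depending only on
$d$, such that for $q\ge q_0$ and $L\ge L_0$,
\begin{align}
\tau^{\rm HB}&\ge e^{k_3\beta L^{d-1}}\qquad\text{for all }\beta\ge\beta_0,
\label{HB-low}\\
\tau^{\rm SW}&\ge e^{k_3\beta L^{d-1}}\qquad\text{for }\beta=\beta_0.
\label{SW-low}
\end{align}
\end{theorem}

Theorem~\ref{thm:lower} is the main result. Our proof does not recover the finer
equilibrium information in \cite{BCT}, such as the limiting weight $q/(q+1)$ of
the ordered phase. It shows instead that this information is not needed.

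Section~\ref{sec:prelim} defines the chains, lists the standard facts we use,
and outlines the argument. Section~\ref{sec:upper} proves
Theorem~\ref{thm:upper} and is independent of what follows it. The Peierls bound
is in Section~\ref{sec:peierls}, and the geometry needed to sum it is in
Section~\ref{sec:geom}. Section~\ref{sec:key} contains the two equilibrium
estimates from which Theorem~\ref{thm:lower} is deduced in
Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Two Algorithms}

A step of the {\bf heat bath} chain picks a uniformly random vertex and
resamples its color from $\mu$, conditioned on all other colors. A step of the
{\bf Swendsen-Wang} chain \cite{SW} has two parts.
\begin{description}
\item[SW1] Form $A\subset E(\sigma)$ by keeping each edge of $E(\sigma)$
independently with probability $p=1-e^{-\beta}$.
\item[SW2] Give each component of $(V,A)$ an independent uniform color.
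\end{description}
Given $A\subset E$, we call the edges of $A$ \emph{open} and the others
\emph{closed}. The components of $(V,A)$ are its \emph{clusters}, and $c(A)$ is
their number. With $v=e^\beta-1$, the random cluster measure is
\begin{equation}\label{FK}
\nu(A)=\frac{w(A)}Z,\qquad w(A)=v^{|A|}q^{c(A)},\qquad Z=\sum_{A\subset E}w(A).
\end{equation}
We write $\nu_L$ when the side length needs to be shown.

\subsection{Standard Facts}

Facts (F1)--(F3) hold for all $q\ge2$ and can be found in Chapters 1 and 3--5 of
\cite{Gr}.

\begin{description}
\item[(F1)] \emph{Edwards-Sokal coupling} \cite{ES}. There is a law $\pi$ on
pairs $(\sigma,A)$, with marginals $\mu$ and $\nu$, whose two conditional laws
are SW1 and SW2. Likewise, $\mu_{L,1}(\sigma_x=1)-1/q$ equals $1-1/q$ times the
probability that $x$ is joined to the boundary in the wired random cluster
measure on $\Lambda_L$.

\item[(F2)] \emph{FKG inequality.} Any two increasing events are positively
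correlated under $\nu$, and so are any two decreasing events. This remains true
after conditioning on the states of a fixed set of edges. The probability of an
increasing event is nondecreasing in $\beta$.

\item[(F3)] \emph{Infinite volume.} The limit $M(\beta)$ exists, and
$0<\beta_0<\infty$. The random cluster measures on boxes with free boundary
conditions converge to a measure $\nu^0$ on $\bbZ^d$, and
$\liminf_L\nu_L(\cF)\ge\nu^0(\cF)$ for each increasing event $\cF$ depending on
finitely many edges. If $\beta>\beta_0$, then $\nu^0$-almost surely there is an
infinite cluster.

\item[(F4)] \emph{Isoperimetry} \cite{BL}. Let $\partial U$ be the set of edges
between $U\subset V$ and $V\setminus U$. If $|U|\le n/2$, then
$|\partial U|\ge|U|^{1-1/d}$.
\end{description}

\subsection{Proof Strategy}

Call a cluster \emph{giant} if it has more than $n/2$ vertices, and let $\cG$ be
the event that a giant exists. We define a set of \emph{regular} configurations,
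within which a local change cannot create or destroy the giant. We then prove
two estimates. Irregular configurations have probability at most
$q\,e^{-\kappa\beta L^{d-1}}$ (Lemma~\ref{lem:regular}). At $\beta_0$, both $\cG$
and its complement have probability at least $q^{-1}e^{-\kappa'L^{d-1}}$, up to
an error of that size (Lemmas~\ref{lem:structure} and \ref{lem:coex}). The
constants $\kappa$ and $\kappa'$ depend only on $d$, while $\beta_0\to\infty$ as
$q\to\infty$. For large $q$ the irregular configurations are therefore a
bottleneck.

Several ingredients are known. Lemma~\ref{lem:chess} is an instance of Shearer's
inequality for submodular functions \cite{CGFS,MT}, which we prove by the
argument used for the connectivity of transitive graphs \cite{Ma}. It plays the
role that reflection positivity has in Koteck\'y and Shlosman \cite{KS}. For
$d=2$, at the self-dual point, a contour bound like Lemma~\ref{lem:peierls}
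follows from duality \cite{LMR}. Cutsets are counted by the method of Babson and
Benjamini \cite{BB} and Tim\'ar \cite{Ti}. The exponential tilt in
Lemma~\ref{lem:regular} is adapted from \cite[Section 6.3]{BCT}, and the
interpolation in Section~\ref{sec:SW} is a pathwise version of Ullrich's
comparison of SW with single-bond dynamics \cite{U2}. To our knowledge, the
derivation of the Peierls bound from the FKG inequality, and its combination
with the covering identity \eqref{cover}, are new.

\section{Upper Bound on the Mixing Time}\label{sec:upper}

We use the canonical paths of \cite{JS,BKMP}, and compare SW with single-site
updates in the spirit of \cite{U1}. Very large $q$ is treated separately, so that
the constants do not depend on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case $L=1$ is trivial. Let $L\ge2$ and $\ell=L^{d-1}$, so that $d\le\ell$,
$n\le\ell^2$ and $m\le\ell^3$. Write $\sigma^{x,a}$ for $\sigma$ with the color
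at $x$ replaced by $a$, and set
\[
D_x(f)=\frac1{2q}\sum_{\sigma,a}\mu(\sigma)\bigl(f(\sigma)-f(\sigma^{x,a})\bigr)^2.
\]

Order the vertices lexicographically as $x_1,\dots,x_n$. An initial segment
splits at most $L^{d-j}$ lines in direction $j$, each into two intervals, so its
boundary has at most $4\ell$ edges. Given $\sigma,\sigma'$, let
$(\zeta_i,\zeta_i')$ be the pair obtained by exchanging their colors on
$x_1,\dots,x_i$. For fixed $i$ this is a bijection on pairs, and
$\mu(\sigma)\mu(\sigma')\le e^{8\beta\ell}\mu(\zeta_i)\mu(\zeta_i')$. The
sequence $\zeta_0,\dots,\zeta_n$ leads from $\sigma$ to $\sigma'$, and its $i$th
step gives $x_i$ the color $\zeta'_{i-1}(x_i)$. Each single spin is uniform under
$\mu$, so the Cauchy-Schwarz inequality yields
\[
\var_\mu f=\frac12\sum_{\sigma,\sigma'}\mu(\sigma)\mu(\sigma')
\bigl(f(\sigma)-f(\sigma')\bigr)^2\le n\,e^{8\beta\ell}\sum_xD_x(f).
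\]

The Dirichlet form of either chain is at least $e^{-2d\beta}n^{-1}\sum_xD_x(f)$.
For HB this holds because each color has conditional probability at least
$e^{-2d\beta}/q$. For SW the Dirichlet form equals $\bbE_\pi\var(f\mid A)$. Given
$\sigma$, a vertex $x$ is isolated in $A$ with probability at least
$e^{-2d\beta}$. Given such an $A$, its color is uniform and independent of the
others. Hence $\bbE_\pi\var(f\mid A)\ge e^{-2d\beta}D_x(f)$ for each $x$.

Both chains are reversible and have nonnegative spectrum. We have shown that
their inverse spectral gaps are at most $n^2e^{10\beta\ell}$. The mixing time of
such a chain is at most $\lceil{\rm gap}^{-1}\log(2e/\min\mu)\rceil$
\cite[Chapter 12]{LP}, and so
\[
\max\{\tau^{\rm HB},\tau^{\rm SW}\}\le
\bigl\lceil n^2e^{10\beta\ell}(2+\beta m+n\log q)\bigr\rceil .
\]
Put $t=\lceil ne^{2d\beta}\log(20n)\rceil$ and $Q=20t(n^2+e^{2d\beta})$. Both are
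$e^{O((1+\beta)\ell)}$ with absolute constants. If $q\le Q$, we are done.

Let $q>Q$. We claim that after $t$ steps from any state, the law of either chain
is at least $9/10$ times the uniform measure. The same then holds for $\mu$, so
the mixing time is at most $t$.

For HB, each color has conditional probability at least $1/(q+e^{2d\beta})$. An
update can thus be realized by tossing an independent coin which, with
probability $1-e^{2d\beta}/q$, calls for a uniform color. With probability at
least $1-te^{2d\beta}/q-ne^{-t/n}\ge9/10$, all $t$ coins do so and every vertex
is updated. Given this, the outcome is uniform.

For SW, with probability at least $1-tn^2/q-n(1-e^{-2d\beta})^t\ge9/10$, no step
gives two clusters the same color and each vertex is isolated at some step. On
this event an isolated vertex stays isolated, so the edge set of step $t$ is
empty. Given that this edge set is empty, the outcome is uniform.
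\end{proof}

\section{A Peierls Bound from the FKG Inequality}\label{sec:peierls}

From now on $L\ge3$, so that $m=dn$.

\begin{lemma}\label{lem:chess}
For every $F\subset E$,
\[
\nu(F\op)\le\nu(E\op)^{|F|/m}
\qquad\text{and}\qquad
\nu(F\cl)\le\nu(E\cl)^{|F|/m}.
\]
\end{lemma}

\begin{proof}
Let $g(F)=\log\nu(F\op)-\frac{|F|}m\log\nu(E\op)$. The FKG inequality for
$\nu(\,\cdot\mid F\cap F'\op)$ gives
\[
g(F\cup F')+g(F\cap F')\ge g(F)+g(F').
\]
Hence the union of two maximizers of $g$ is a maximizer, and there is a unique
largest one. It is invariant under the automorphisms of the torus, which act
transitively on edges, so it is $\emptyset$ or $E$. Since
$g(\emptyset)=g(E)=0$, we conclude that $g\le0$. The same proof works for closed
edges.
\end{proof}

\begin{corollary}\label{cor:beta0}
$\beta_0\ge\frac1d\log q-\log(2d)$.
\end{corollary}

\begin{proof}
We have $\nu(E\op)\le w(E)/w(\emptyset)=v^mq^{1-n}$. By Lemma~\ref{lem:chess} and
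(F3), a given path of $j$ edges is open with $\nu^0$-probability at most
$(vq^{-1/d})^j$. If $e^\beta<q^{1/d}/(2d)$, a union bound over paths shows that
there is no infinite cluster, so $\beta\le\beta_0$.
\end{proof}

\begin{definition}
A set $H\subset V$ is a \emph{domain} if $H$ and $V\setminus H$ are both nonempty
and connected in the torus. The \emph{holes} of a cluster $K$ are the connected
components of $V\setminus K$ in the torus.
\end{definition}

Each hole of $K$ is adjacent to $K$, so every hole is a domain. The edge
boundaries of domains will serve as our contours.

\begin{lemma}\label{lem:peierls}
Let $\beta>0$ and $b=\beta/(4d)$, and let $J$ be a nonempty family of domains.
Let $\cE_J$ be the event that some cluster has all members of $J$ among its
holes. Then
\[
\nu(\cE_J)\le q\prod_{H\in J}e^{-b|\partial H|}.
\]
\end{lemma}

\begin{proof}
We may assume $\cE_J\ne\emptyset$. Let $U$ be the union of the members of $J$,
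and let $W=V\setminus U$. Distinct holes of a cluster are disjoint and
nonadjacent, so $|\partial U|=\sum_{H\in J}|\partial H|$. On $\cE_J$, the edges
of $\partial U$ are closed, and the vertices of $W$ adjacent to $U$ all lie in
one cluster.

By \eqref{FK}, given the states of all other edges, an edge is closed with
probability at most $q/(q+v)\le qe^{-\beta}$. This proves the lemma when
$\beta\ge2\log q$. For $\beta<2\log q$, it suffices to show that
\begin{equation}\label{core}
\nu(\cE_J)\le q^{1-|\partial U|/(2d)}.
\end{equation}

Let $F$ be the set of edges with both endpoints in $W$, and let $D=E\setminus F$.
Suppose that $A\in\cE_J$ has $c_U$ clusters in $U$ and $c_W$ clusters in $W$.
Closing $F$ isolates the vertices of $W$, while opening $D$ attaches all of $U$
to a single cluster in $W$. Thus $c(A\cap D)=c_U+|W|$ and $c(A\cup D)=c_W$, which
gives
\[
w(A)=v^{-|D|}q^{-|W|}\,w(A\cap D)\,w(A\cup D).
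\]
The pair $(A\cap D,A\cup D)$ determines $A$. Summing over $A$ and applying
Lemma~\ref{lem:chess}, we get
\begin{align*}
\nu(\cE_J)&\le Z\,v^{-|D|}q^{-|W|}\,\nu(F\cl)\,\nu(D\op)\\
&\le Z\,v^{-|D|}q^{-|W|}
\Bigl(\frac{q^n}Z\Bigr)^{|F|/m}\Bigl(\frac{qv^m}Z\Bigr)^{|D|/m}
=q^{|F|/d-|W|+|D|/m}.
\end{align*}
Since $2d|W|=2|F|+|\partial U|$ and $|D|\le m$, this is at most the right side of
\eqref{core}.
\end{proof}

Both $Z$ and $v$ cancel in the last display. This is why we never need to know
which phase is stable, or to compare the free energies of the two phases.

\section{The Geometry of Domains}\label{sec:geom}

A \emph{line} is a cycle of length $L$ parallel to a coordinate axis, and a
\emph{plaquette} is the boundary of a unit square. For a domain $H$, set
\[
\|H\|=|\partial H|\cdot\min\{|\partial H|,L\}.
\]

\begin{lemma}\label{lem:geom}
(i) Every domain satisfies $\min\{|H|,n-|H|\}\le\|H\|$.

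(ii) If one of $H$ and $V\setminus H$ contains the hyperplane $\{x_1=0\}$ and the
other has more than $n/2$ vertices, then $\|H\|\ge n$.

(iii) There is a constant $C=C(d)$ such that, for each $k\ge1$, at most $nC^k$
domains have $|\partial H|=k$.
\end{lemma}

\begin{proof}
(i) Let $s=\min\{|H|,n-|H|\}$. By (F4), $s\le s^{1/d}|\partial H|$. Moreover
$s^{1/d}\le L$ and $s^{1/d}\le s^{1-1/d}\le|\partial H|$.

(ii) More than $L^{d-1}/2$ lines in direction $1$ meet both sets, and each of
them contains two edges of $\partial H$. So $|\partial H|\ge L^{d-1}\ge L$.

(iii) Call two edges neighbors if they lie in a common plaquette. An edge has at
most $6d$ neighbors. Let $\Pi$ be a component of $\partial H$ for this relation.
A plaquette contains an even number of edges of $\partial H$, all in the same
component, so it contains an even number of edges of $\Pi$.

Suppose that $|\Pi|<L^{d-1}$. Then in each direction some line misses $\Pi$.
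These $d$ lines and the plaquettes span the cycle space of the torus modulo $2$.
Hence $\Pi$ meets every cycle evenly, and is therefore the edge boundary of a set
of vertices. But $H$ and $V\setminus H$ are connected, so no proper subset of
$\partial H$ disconnects the torus. Thus $\Pi=\partial H$.

It follows that $\partial H$ always has at most $1+k/L^{d-1}$ components. There
are at most $2^k$ choices for the list of their sizes. There are at most
$m^{1+k/L^{d-1}}\le dn(d2^d)^k$ ways to pick one edge in each. Walking around
spanning trees shows that there are then at most $(6d)^{2k}$ choices for the
components themselves. Finally, $\partial H$ determines $H$ up to
complementation.
\end{proof}

\section{Key Estimates for the Lower Bound}\label{sec:key}

Set $\delta=1/(4d)$ and $\kappa=1/(64d^2)$. Fix $\beta_1=\beta_1(d)$ so large
that $\kappa\beta_1\ge2d^2$ and that, with $b=\beta/(4d)$,
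\begin{equation}\label{beta1}
\sum_{k\ge1}k^2C^ke^{-bk/2}\le\frac\delta2\qquad\text{for all }\beta\ge\beta_1.
\end{equation}
By Corollary~\ref{cor:beta0}, we may and do take $q$ large enough that
$\beta_0>\beta_1$.

\subsection{Regular Configurations}

\begin{definition}
Let $X(A)$ be the maximum, over the clusters $K$ of $A$, of the sum of $\|H\|$
over the holes $H$ of $K$. We call $A$ \emph{regular} if $X(A)<\delta n$, and we
write $\eta$ for the $\nu$-probability that $A$ is not regular.
\end{definition}

\begin{lemma}\label{lem:regular}
If $\beta\ge\beta_1$, then $\eta\le q\,e^{-\kappa\beta L^{d-1}}$.
\end{lemma}

\begin{proof}
Let $h=b/(2L)$. Expanding a product over the holes of a maximizing cluster gives
\[
e^{hX}\le1+\sum_{J\ne\emptyset}{\bf 1}_{\cE_J}\prod_{H\in J}\bigl(e^{h\|H\|}-1\bigr).
\]
By Lemma~\ref{lem:peierls}, therefore,
\[
\bbE_\nu\,e^{hX}\le q\exp\Bigl(\sum_He^{-b|\partial H|}\bigl(e^{h\|H\|}-1\bigr)\Bigr),
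\]
where the sum is over all domains. If $|\partial H|=k$, then
$e^{h\|H\|}-1\le h\|H\|e^{h\|H\|}\le hk^2e^{bk/2}$. By Lemma~\ref{lem:geom}(iii)
and \eqref{beta1}, the sum is at most $h\delta n/2$. Markov's inequality gives
$\eta\le qe^{-h\delta n/2}=qe^{-\kappa\beta L^{d-1}}$.
\end{proof}

Let $\Gamma$ be the set of vertices with at least one coordinate equal to $0$,
and let $S$ be the set of edges with at least one endpoint in $\Gamma$. The set
$\Gamma$ is connected, and $|S|\le2d^2L^{d-1}$.

\begin{lemma}\label{lem:structure}
Let $A$ be regular.

(i) A cluster which has a hole of more than $n/2$ vertices has fewer than
$\delta n$ vertices. Any other cluster has more than $(1-\delta)n$ vertices.

(ii) Let $A'$ be regular and differ from $A$ only on edges at one vertex $x$. If
$A$ has a giant, then so does $A'$, and the two giants share a vertex other than
$x$.

(iii) If $S$ is open, the cluster containing $\Gamma$ is giant. If $S$ is closed,
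there is no giant.
\end{lemma}

\begin{proof}
(i) We use Lemma~\ref{lem:geom}(i). If $K$ has a hole $H$ with $|H|>n/2$, then
$|K|\le n-|H|\le\|H\|<\delta n$. Otherwise $n-|K|=\sum_H|H|\le\sum_H\|H\|<\delta n$,
where the sums run over the holes of $K$.

(ii) Removing $x$ splits the giant of $A$ into at most $2d$ pieces, each of which
is connected in $A'$. One piece has at least $((1-\delta)n-1)/(2d)\ge\delta n$
vertices. By (i), it lies in a giant of $A'$.

(iii) If $S$ is open and the cluster containing $\Gamma$ is not giant, then by
(i) it has a hole $H$ with $|H|>n/2$, and $\Gamma\subset V\setminus H$. If $S$ is
closed and $K$ is a giant, then $K$ misses $\Gamma$, so $\Gamma$ lies in one hole
$H$ of $K$, and $n-|H|>n/2$. In both cases Lemma~\ref{lem:geom}(ii) gives
$\|H\|\ge n$, contradicting regularity.
\end{proof}

\subsection{Both Phases at the Transition Point}

The goal of this subsection is the following bound.

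\begin{lemma}\label{lem:coex}
At $\beta=\beta_0$, for every $L\ge3$, both $\nu(S\op)$ and $\nu(S\cl)$ are at
least $\delta^{2|S|}/q$.
\end{lemma}

To prove it, we first relate $\beta_0$ to the probability $\rho_L$ that a given
edge of $T_{L,d}$ is open. By (F2), every $F\subset E$ satisfies
\begin{equation}\label{product}
\nu_L(F\op)\ge\rho_L^{|F|},\qquad\nu_L(F\cl)\ge(1-\rho_L)^{|F|}.
\end{equation}

\begin{lemma}\label{lem:density}
Fix $q$ and $\beta\ge\beta_1$.

(i) If $\beta<\beta_0$, then $\rho_L\le1/2$ for all large $L$.

(ii) If $\beta>\beta_0$, then $\rho_L\ge\delta$ for all large $L$.
\end{lemma}

\begin{proof}
(i) Suppose that $\rho_L>1/2$ for infinitely many $L$. For these $L$ we have
$\nu(S\op)\ge2^{-|S|}$. Since $\kappa\beta\ge2d^2$, Lemma~\ref{lem:regular} shows
that $\eta/\nu(S\op)\to0$. By Lemma~\ref{lem:structure}(iii), conditionally on
$S$ being open, the cluster of $\Gamma$ is giant with probability tending to one.
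This conditioning induces the wired measure on the box $\{2,\dots,L-2\}^d$, which
contains all but $o(n)$ vertices. By (F1), $M(\beta)\ge\frac12(1-1/q)>0$,
contradicting $\beta<\beta_0$.

(ii) By (F3), some finite set $B\subset\bbZ^d$ meets an infinite cluster with
$\nu^0$-probability at least $3/4$. Let $\cF_j$ be the event that $B$ meets a
cluster of at least $j$ vertices. It is increasing and depends on finitely many
edges, so $\liminf_L\nu_L(\cF_j)\ge3/4$.

Suppose that $A\in\cF_j$ is regular and has no giant. By
Lemma~\ref{lem:structure}(i), there are $x\in B$ and a hole $H\not\ni x$ with
$j\le n-|H|<n/2$. Lemma~\ref{lem:geom}(i) gives $|\partial H|\ge\sqrt j$. Each
domain with $|H|>n/2$ and $|\partial H|=k$ misses at most $k^2$ vertices. By
translation invariance and Lemma~\ref{lem:geom}(iii), at most $k^2C^k$ such
domains miss a given vertex. Lemma~\ref{lem:peierls} now yields
\[
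\nu_L(\cF_j\setminus\cG)\le\eta+|B|\,q\sum_{k\ge\sqrt j}k^2C^ke^{-bk}.
\]
Choose $j$ so that the last term is at most $1/8$. Since $\eta\to0$ as
$L\to\infty$, we obtain $\liminf_L\nu_L(\cG)\ge5/8$. A giant contains at least
$(n-1)/2$ open edges, so $\liminf_L\rho_L\ge5/(16d)>\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coex}]
Fix $L$, and consider the continuous function
\[
r(\beta)=\frac{\nu_L(S\op)}{q\,\nu_L(S\cl)}.
\]
Let $\Gamma'$ and $S'$ be the preimages of $\Gamma$ and $S$ under the covering
map $T_{NL,d}\to T_{L,d}$. Then $\Gamma'$ is connected, $|S'|=N^d|S|$, and
removing $\Gamma'$ leaves $N^d$ copies of the box $V\setminus\Gamma$. A set $A'$
of edges outside $S'$ is thus the same as a list of $N^d$ sets
$A_i\subset E\setminus S$, and
\[
c(A')=\sum_ic(A_i),\qquad c(A'\cup S')-1=\sum_i\bigl(c(A_i\cup S)-1\bigr).
\]
Hence $w(A')=\prod_iw(A_i)$ and $w(A'\cup S')/q=\prod_i\bigl(w(A_i\cup S)/q\bigr)$.
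Summing over $A'$, we obtain
\begin{equation}\label{cover}
r(\beta)^{N^d}=\frac{\nu_{NL}(S'\op)}{q\,\nu_{NL}(S'\cl)}.
\end{equation}

We now apply \eqref{product} and Lemma~\ref{lem:density} to $T_{NL,d}$, for large
$N$. If $\beta_1\le\beta<\beta_0$, the right side of \eqref{cover} is at most
$2^{|S'|}\le\delta^{-|S'|}$. If $\beta>\beta_0$, it is at least
$\delta^{|S'|}/q$. Taking roots and letting $N\to\infty$, we find that
$r(\beta)\le\delta^{-|S|}$ in the first case and $r(\beta)\ge\delta^{|S|}$ in the
second. By continuity,
\[
\delta^{|S|}\le r(\beta_0)\le\delta^{-|S|}.
\]
By \eqref{product}, one of $\nu_L(S\op)$ and $\nu_L(S\cl)$ is at least
$2^{-|S|}\ge\delta^{|S|}$. The other is then at least $\delta^{2|S|}/q$.
\end{proof}

\section{Lower Bounds on the Mixing Time}\label{sec:lower}

\subsection{Choice of Constants}

Write $u=\kappa\beta L^{d-1}$ and $u_0=\kappa\beta_0L^{d-1}$. Using
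Corollary~\ref{cor:beta0}, choose $q_0(d)$ so that $q\ge q_0$ implies
$\beta_0>\beta_1$ and $\kappa\beta_0\ge32d^2\log(4d)$. The same corollary then
gives $q\le e^{2d\beta_0}$. We can therefore choose $L_0(d)$ so that, for
$q\ge q_0$ and $L\ge L_0$,
\[
\max\bigl\{\delta^{-2|S|},\ q,\ 8(m+1)\bigr\}\le e^{u_0/8}.
\]
Lemma~\ref{lem:regular} now reads
\begin{equation}\label{eta}
\eta\le e^{-7u/8}\qquad(\beta\ge\beta_0).
\end{equation}
At $\beta_0$, Lemmas~\ref{lem:structure}(iii) and \ref{lem:coex} show that $\cG$
and its complement each have probability at least
$e^{-u_0/4}-e^{-7u_0/8}\ge e^{-3u_0/8}$. Since $\cG$ is increasing, (F2) gives
\begin{equation}\label{phases}
\nu(\cG)\ge e^{-3u/8}\quad(\beta\ge\beta_0),
\qquad
\nu(\cG^c)\ge e^{-3u/8}\quad(\beta=\beta_0).
\end{equation}
We must show that the two mixing times are at least $e^{u/4}$.

\subsection{Proof of the SW Bound in Theorem~\ref{thm:lower}}\label{sec:SW}

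Let $\beta=\beta_0$ and $\tau=\tau^{\rm SW}$. Run the chain in equilibrium,
recording the edge sets as well as the spins:
$\sigma_0,A_0,\sigma_1,A_1,\dots$. By (F1), given $\sigma_{t+1}$, the sets $A_t$
and $A_{t+1}$ are independent samples of SW1. Order the edges, and for
$0\le i\le m$ let $A_t^{(i)}$ agree with $A_{t+1}$ on the first $i$ edges and
with $A_t$ on the rest. Since SW1 treats edges independently, each $A_t^{(i)}$ is
again a sample of SW1 from $\sigma_{t+1}$, and so has law $\nu$. Consecutive sets
differ in at most one edge. If all $m+1$ of them are regular,
Lemma~\ref{lem:structure}(ii) shows that $A_t\in\cG$ if and only if
$A_{t+1}\in\cG$.

Let $\cX$ be one of $\cG$ and $\cG^c$, chosen so that $\nu(\cX)\le1/2$. A union
bound gives
\[
\Pr(A_0\in\cX,\ A_{\tau+1}\notin\cX)\le(\tau+1)(m+1)\eta.
\]
On the other hand, given $A_0$ and $\sigma_1$, the law of $\sigma_{\tau+1}$ is
within $1/(2e)$ of $\mu$, so that of $A_{\tau+1}$ is within $1/(2e)$ of $\nu$.
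The left side is therefore at least $\nu(\cX)(\frac12-\frac1{2e})\ge\nu(\cX)/4$.
By \eqref{eta} and \eqref{phases},
\[
\tau+1\ge\frac{e^{u/2}}{4(m+1)}\ge2e^{3u/8},
\]
which proves \eqref{SW-low}. \qed

\subsection{Proof of the HB Bound in Theorem~\ref{thm:lower}}

Let $\beta\ge\beta_0$ and $\tau=\tau^{\rm HB}$, and run the chain $(\sigma_t)$ in
equilibrium. Independently of the chain, let $\omega\subset E$ contain each edge
independently with probability $p$, and set $A_t=\omega\cap E(\sigma_t)$. Each
pair $(\sigma_t,A_t)$ has law $\pi$. The sets $A_t$ and $A_{t+1}$ differ only on
edges at the updated vertex.

Let $\cX$ be the event that $A_0$ has a giant whose color in $\sigma_0$ is $1$.
By (F1), $\Pr(\cX)=\nu(\cG)/q$. If $\cX$ occurs and $A_0,\dots,A_\tau$ are all
regular, then Lemma~\ref{lem:structure}(ii) shows that the giant persists and
keeps its color. In particular, more than half of the spins of $\sigma_\tau$
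equal $1$. By symmetry such a majority has $\mu$-probability at most $1/q$. Given
$\sigma_0$ and $\omega$, it thus occurs at time $\tau$ with probability at most
$\frac1q+\frac1{2e}\le\frac34$. It follows that
\[
\frac{\nu(\cG)}{4q}\le\Pr(\text{one of }A_0,\dots,A_\tau\text{ is not regular})
\le(\tau+1)\eta.
\]
By \eqref{eta} and \eqref{phases}, $\tau+1\ge e^{u/2}/(4q)\ge2e^{u/4}$, which
proves \eqref{HB-low}. \qed

\end{document}
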